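\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\ints}{\mathbb{Z}}
\newcommand{\rationals}{\mathbb{Q}}
\newcommand{\nats}{\mathbb{N}}
\newcommand{\RZ}{\langle \reals, \ints, +, < \rangle}

\begin{document}

\title[Real Numbers Recognized in Two Bases]
{A Short Proof of Cobham's Theorem for Automata over Real Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{automata, real numbers, mixed real-integer arithmetic, Cobham's theorem}

\begin{abstract}
Boigelot, Brusten and Bruy\`ere proved that a set of real numbers
recognized by finite automata in two bases is definable in the
first-order additive theory of reals and integers, provided that the
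automata are weak and the bases multiplicatively independent, or that
the bases have different sets of prime factors.

This article gives one short proof of both statements. It works
directly on the automata, by repeated use of the pigeonhole principle.
It needs no logical or topological characterization of recognizable
sets, and it does not assume Cobham's theorem on sets of integers,
which is obtained along the way. The two cases differ only in the last
step.
\end{abstract}

\maketitle

\section{Introduction}

Once a numeration base is chosen, a set of real numbers becomes a
language of infinite words, and one can ask whether a finite automaton
accepts this language. For the sets definable in $\RZ$, the answer is
positive in every base, and {\em weak deterministic\/} automata
suffice~\cite{BJW05}. This is the reason why such automata serve as data
structures for mixed real and integer arithmetic.

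For other sets, the answer depends on the base. Cobham's
theorem~\cite{Cob69} states that a set of natural numbers recognizable
in two multiplicatively independent bases is ultimately periodic.
Boigelot and Brusten~\cite{BB09} obtained a first analogue for real
numbers, and Boigelot, Brusten and Bruy\`ere~\cite{BBB10} then settled
the question. Recognizability in two bases forces definability in $\RZ$
when the automata are weak and the bases are multiplicatively
independent. For Muller automata, it does so when the bases have
different sets of prime factors. Later work has extended these results
to vectors~\cite{BBL09} and to Pisot bases~\cite{HMS24} by adapting
their proof, and has applied them to fractals~\cite{CLR15}. The case of
compact sets has also been treated by geometric
methods~\cite{AB11,CH14}.

The proof in~\cite{BBB10} rests on several substantial results: Cobham's
theorem, the logical characterization of recognizable
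sets~\cite{BRW98}, the topological characterization of weak
automata~\cite{MS97}, and Kronecker's approximation theorem. They are
applied to a succession of auxiliary sets, among which the set of
boundary points and the group of periods, each of which has to be shown
recognizable.

In this article, we give a proof that uses none of these results and
builds no new automaton. First, a single periodicity lemma, adapted from
Krebs~\cite{Kre21}, describes the set both near infinity and near a
point of self-similarity. Second, such points come directly from the
pigeonhole principle, applied to nested intervals. Third, the hypothesis
on prime factors enters through a counting argument: A suitable
translation makes any prescribed block of digits occur infinitely often
in the encoding of any given number.

\section{Basic notions}

\subsection{Encodings of numbers}

We use the encodings of~\cite{BBB10}. Let $b > 1$ be an integer
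{\em base}, and let $\Sigma_b = \{0, \ldots, b-1\}$. A {\em signed
word\/} is a word $u = u_{l-1} \cdots u_0 \in \{0, b-1\}\Sigma_b^*$. Its
value $\langle u \rangle$ is $\sum_i u_i b^i$ if $u_{l-1} = 0$, and
$\sum_i u_i b^i - b^l$ otherwise. Every integer is the value of
arbitrarily long signed words. For $v = v_1 v_2 \cdots \in
\Sigma_b^\omega$, we write $0.v = \sum_i v_i b^{-i}$; these numbers fill
the interval $[0,1]$. The word $u \star v$ is an {\em encoding\/} of
$\langle u \rangle + 0.v$. Moving the separator $\star$ one place to the
right multiplies the encoded number by $b$.

The set $\nats$ contains $0$, and the {\em powers\/} of $b$ are the
numbers $b^k$ with $k \in \nats$. Two bases are {\em multiplicatively
independent\/} if their only common power is $1$.

\subsection{Real Number Automata}

A {\em Muller automaton\/} is a finite automaton that accepts or rejects
a run according to the set of states that this run visits infinitely
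often. Our automata are deterministic and complete, which does not
restrict the class of accepted languages~\cite{McN66}. A {\em Real Number
Automaton (RNA)\/} for a set $S \subseteq \reals$ in base $b$ is a Muller
automaton that accepts exactly the base-$b$ encodings of the elements of
$S$. If one exists, then $S$ is {\em $b$-recognizable}. The RNA is
{\em weak\/} if the acceptance of a run depends only on the strongly
connected component in which this run ends up; $S$ is then {\em weakly
$b$-recognizable}.

Throughout the article, $f \colon \reals \to \{0,1\}$ denotes the
characteristic function of $S$.

\subsection{Cells and patterns}

A {\em $b$-cell\/} of {\em depth\/} $k \in \nats$ is an interval
$[a/b^k, (a+1)/b^k]$ with $a \in \ints$. Its {\em pattern\/} is the
function $x \mapsto f((a+x)/b^k)$ on $[0,1]$. Take a signed word of value
$a$ and of length greater than $k$, and insert $\star$ before its last
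$k$ digits. We call the resulting word $\pi$ an {\em address\/} of the
cell: For every $v \in \Sigma_b^\omega$, the word $\pi v$ encodes
$(a + 0.v)/b^k$. Appending digits to $\pi$ gives addresses of subcells.

\begin{lem}\label{lem-finite}
Let $S \subseteq \reals$ be $b$-recognizable.
\begin{enumerate}
\item[(a)] The $b$-cells have finitely many patterns.
\item[(b)] For each $c \in \rationals$, there are finitely many functions
on $[-2,2]$ of the form $y \mapsto f(c + (n+y)/b^k)$, with $n \in \ints$
and $k \in \nats$.
\item[(c)] There is a coloring of $\ints$ with finitely many colors such
that $f(b^k(m+y)) = f(b^k(n+y))$ whenever $m$ and $n$ have the same
color, $k \in \nats$, and $y \in [-2,2]$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a RNA for $S$.

(a) The state reached by an address of a cell determines its pattern.

(b) Write $b^k c + n = a + \theta$, with $a \in \ints$ and $\theta \in
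[0,1)$. Since $c$ is rational, $\theta$ takes finitely many values. The
function is $y \mapsto f((a + \theta + y)/b^k)$, so it is determined by
$\theta$ and by the patterns of five consecutive cells of depth $k$.

(c) For each $n \in \ints$, fix a signed word $u_n$ of value $n$, and let
$\gamma_n$ be the state that it reaches. Write any $x \in [0,1]$ as
$0.vv'$, with $|v| = k$. Then $u_n v \star v'$ encodes $b^k(n+x)$, hence
$f(b^k(n+x))$ depends only on $\gamma_n$, $k$ and $x$. It suffices to
give $n$ the color $(\gamma_{n-2}, \gamma_{n-1}, \gamma_n, \gamma_{n+1})$.
\end{proof}

\section{Prior results and objectives}

Our objective is to prove the two main theorems of Boigelot, Brusten and
Bruy\`ere.

\begin{thm}[{\cite[Theorem 3.3]{BBB10}}]\label{thm-weak}
For multiplicatively independent bases $r$ and $s$, the subsets of
$\reals$ that are weakly recognizable in both bases are exactly those
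definable in $\RZ$.
\end{thm}

\begin{thm}[{\cite[Theorem 3.4]{BBB10}}]\label{thm-muller}
For bases $r$ and $s$ with different sets of prime factors, the subsets
of $\reals$ that are recognizable in both bases are exactly those
definable in $\RZ$.
\end{thm}

In each of them, one inclusion is the following earlier result, which
concerns one base at a time. As in~\cite{BBB10}, we quote it.

\begin{thm}[\cite{BJW05}]\label{thm-bjw}
Every subset of $\reals$ definable in $\RZ$ is weakly recognizable in
every base.
\end{thm}

Bases with different sets of prime factors are multiplicatively
independent. Up to exchanging $r$ and $s$, the two remaining inclusions
are therefore contained in the next statement, which we will prove from
the definitions.

\begin{thm}\label{thm-main}
Let $r$ and $s$ be multiplicatively independent bases, and let $S
\subseteq \reals$ be $r$- and $s$-recognizable. Assume that
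\begin{enumerate}
\item[(W)] $S$ is weakly $r$-recognizable, or
\item[(P)] some prime $p$ divides $s$ but not $r$.
\end{enumerate}
Then $S$ is definable in $\RZ$.
\end{thm}

Several ideas in the proof come from earlier work. The plan of
magnifying $S$ around a rational point, and of passing from invariance
under products to invariance under sums, is that of~\cite{BB09,BBB10}.
Lemma~\ref{lem-finite}(a) is the finite kernel property studied by
Adamczewski and Bell~\cite{AB11}. The chain of equalities in
Lemma~\ref{lem-period} is the heart of Krebs's proof of Cobham's
theorem~\cite{Kre21}, and is also used for lattices in~\cite{CS26}. Here
it is run with a real variable, and a common multiple of the local
periods takes the place of Krebs's lemma on overlapping periods. A
different argument for the periodicity of product-stable sets, designed
for Pisot bases, appears in~\cite{HMS24}. Finally, the behavior of
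automata on words that contain a suitable block infinitely often, used
in Section~\ref{sec-primes}, is classical; see Staiger~\cite{Sta98}.

\section{Problem reductions}

From now on, $r$, $s$ and $S$ satisfy the hypotheses of
Theorem~\ref{thm-main}. In this section, we establish a periodicity
criterion, and then reduce the theorem to a statement about one cell.

\subsection{A periodicity criterion}

\begin{lem}\label{lem-period}
Let $R$ and $T$ be multiplicatively independent bases, and let $F \colon
\reals_{>0} \to \{0,1\}$. Suppose that the positive integers are colored
with finitely many colors, in such a way that
\begin{equation}\label{eq-color}
F(qm + z) = F(qn + z) \qquad (0 \le z \le 2q)
\end{equation}
whenever $m$ and $n$ have the same color and $q$ is a power of $R$ or of
$T$. Then there is an integer $t > 0$ such that $F(x+t) = F(x)$ for all
large enough real numbers $x$.
\end{lem}

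\begin{proof}
Choose $M$ so large that every color occurring beyond $M$ occurs at least
twice in $\{1, \ldots, M\}$. By the pigeonhole principle, applied to the
multiples of $\log R$ modulo $\log T$, the number $|i \log R - j \log T|$
can be made arbitrarily small with $i \geq 1$ and $j \geq 0$. It is never
zero. Hence there are integers $q < Q$, one a power of $R$ and the other
a power of $T$, whose difference $e = Q - q$ satisfies
\[ t := e \cdot M! \le q/2 . \]

Let $m > M$. Pick $n < n' \le M$ with the same color as $m$, and put $d =
e(n'-n)$, which divides $t$. For $t \le z \le 2q - d$, we have $z,\, z+d
\in [0,2q]$ and $z - en \in [0,2Q]$. Applying~\eqref{eq-color} with $q$,
then with $Q$, then with $q$ again, we get
\begin{align*}
F(qm+z) &= F(qn+z) = F(Qn + z - en) \\
        &= F(Qn' + z - en) = F(qn' + z + d) = F(qm + z + d).
\end{align*}
Repeating this step $t/d$ times gives $F(qm+z) = F(qm+z+t)$ for all $z
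\in [t, 2q-t]$. This interval has length at least $q$, so every $x \geq
q(M+1) + t$ has the form $qm + z$ with $m > M$ and $z \in [t, 2q-t]$.
\end{proof}

\subsection{Reduction to bounded intervals}

Let $\sigma \in \{1,-1\}$. Color each positive integer $n$ with the pair
of colors that Lemma~\ref{lem-finite}(c) assigns to $\sigma n$ in the
bases $r$ and $s$. Then $F(x) = f(\sigma x)$ satisfies the hypothesis of
Lemma~\ref{lem-period}, with $R = r$ and $T = s$. (For sets of natural
numbers, this already proves Cobham's theorem.) Taking a common multiple
of the periods obtained for the two signs, we find positive integers $K$
and $\tau$ such that
\[
S = \bigl(S \cap [-K,K]\bigr)
\cup \bigl((S \cap [K,K+\tau]) + \tau\nats\bigr)
\cup \bigl((S \cap [-K-\tau,-K]) - \tau\nats\bigr).
\]
Call a set {\em elementary\/} if it is a finite union of intervals with
rational endpoints, single points included. Elementary sets and
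$\tau\nats$ are definable in $\RZ$. It is thus enough to show that $S$
meets every bounded interval with integer endpoints in an elementary set.

\subsection{Reduction to self-similar cells}

An $r$-cell $I$ is {\em self-similar\/} if it strictly contains an
$r$-cell $I'$ with the same pattern. The increasing affine map from $I$
onto $I'$ then preserves $f$. It has rational coefficients, and slope
$1/R$ for some power $R > 1$ of $r$. Its fixed point $c$ is therefore a
rational point of $I$, and
\begin{equation}\label{eq-self}
f(c+y) = f(c + y/R) \qquad \text{whenever } c + y \in I .
\end{equation}

\begin{prop}\label{prop-cell}
In this situation, $f$ is constant on each open interval lying between
$c$ and an endpoint of $I$. In particular, $S \cap I$ is elementary.
\end{prop}

This proposition implies Theorem~\ref{thm-main}. Indeed, let $N$ be the
number of patterns of $r$-cells, which is finite by
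Lemma~\ref{lem-finite}(a). A cell of depth $N$ is the last of $N+1$ nested
cells of depths $0, \ldots, N$. Two of them have the same pattern, so the
cell is contained in a self-similar one, and meets $S$ in an elementary
set. Finally, a bounded interval with integer endpoints is covered by
finitely many cells of depth $N$.

\section{Self-similar cells}

It remains to prove Proposition~\ref{prop-cell}. Let $c + \sigma\delta$
be an endpoint of $I$, with $\sigma \in \{1,-1\}$ and $\delta > 0$, and
let $J$ be the open interval between $c$ and $c + \sigma\delta$. We first
show that the restriction of $f$ to $J$ is invariant under a dense group
of translations. The hypotheses (W) and (P) are used only afterwards, in
Sections~\ref{sec-weak} and~\ref{sec-primes} respectively.

\subsection{Product stability}

For $y > 0$, define
\[
h(y) = f(c + \sigma y / R^k),
\qquad \text{where $k \in \nats$ is such that } y/R^k < \delta .
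\]
By~\eqref{eq-self}, the choice of $k$ does not matter. We have $h(Ry) =
h(y)$ for all $y > 0$, and $h(y) = f(c + \sigma y)$ for $0 < y < \delta$.

Lemma~\ref{lem-finite}(b), applied in base $s$ with $n = 0$, yields $j <
j'$ such that $f(c + y/s^j) = f(c + y/s^{j'})$ for all $y \in [-2,2]$.
Put $T = s^{j'-j}$. Then $h(Ty) = h(y)$ for all small enough $y > 0$.
Dividing $y$ by a power of $R$ changes neither side of this equality,
hence
\begin{equation}\label{eq-product}
h(Ry) = h(Ty) = h(y) \qquad \text{for all } y > 0 .
\end{equation}

\subsection{Sum stability}

\begin{lem}\label{lem-sum}
There is an integer $t > 0$ such that $f(x) = f(x')$ for all $x, x' \in
J$ whose difference belongs to the group
$G = \{\, ta/(rs)^l \mid a \in \ints,\ l \in \nats \,\}$.
\end{lem}

\begin{proof}
Color each positive integer $n$ with the function $y \mapsto h(n+y)$ on
$[0,2]$. For large $k$, this function is $y \mapsto f(c + (\sigma n +
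\sigma y)/R^k)$, so there are finitely many colors by
Lemma~\ref{lem-finite}(b) in base $r$. If $q$ is a power of $R$ or of
$T$, then $h(qn+z) = h(n + z/q)$ by~\eqref{eq-product}. Thus $h$
satisfies~\eqref{eq-color}, and Lemma~\ref{lem-period} provides an
integer $t > 0$ such that $h(y+t) = h(y)$ for all large $y$.

Now let $y > 0$ and $l \in \nats$ be arbitrary. For large $k$, we have
\[
h\bigl(y + t/(RT)^l\bigr) = h\bigl(R^k (RT)^l y + R^k t\bigr)
= h\bigl(R^k (RT)^l y\bigr) = h(y).
\]
Since $rs$ divides $RT$, every element of $G$ is an integer multiple of
some $t/(RT)^l$. Hence $h(y) = h(y')$ for all $y, y' > 0$ with $y - y' \in
G$, and the lemma follows.
\end{proof}

To conclude, it suffices to find {\em a subset of $J$ on which $f$ is
constant, and that meets $x + G$ for every $x \in J$}.

\subsection{Recognizability by weak RNA}\label{sec-weak}

Fix a RNA for $S$ in base $r$, chosen to be weak if (W) holds. Consider
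the graph of its transitions labeled by digits. From every state, one can
reach a strongly connected component of this graph that no edge leaves.
By appending digits to an address of an $r$-cell contained in $J$, we
thus obtain a cell $I_0 \subseteq J$ with an address $\pi$ that leads to
such a component $C$. Every point of $I_0$ has an encoding $\pi v$, whose
run stays in $C$ after reading $\pi$.

If the automaton is weak, then these runs are all accepted or all
rejected, so $f$ is constant on $I_0$. Since $G$ is dense in $\reals$,
the cell $I_0$ meets every set $x + G$. This proves
Proposition~\ref{prop-cell} under the hypothesis (W).

\subsection{Bases with different sets of prime factors}\label{sec-primes}

We now assume (P), and keep $I_0$, $\pi$ and $C$ as above.

There is a word $w \in \Sigma_r^*$ whose reading from any state of $C$
visits all the states of $C$. To build it, enumerate the states
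$\gamma_1, \ldots, \gamma_m$ of $C$, and let $w = w_1 \cdots w_m$, where
$w_i$ labels a tour of $C$ that starts at the state reached from
$\gamma_i$ by $w_1 \cdots w_{i-1}$. Let $X \subseteq I_0$ be the set of
numbers with an encoding $\pi v$ in which $w$ occurs infinitely often.
The states visited infinitely often on such an encoding are exactly those
of $C$. Hence $f$ is constant on $X$.

Let $x \in J$. We show that $x + G$ meets $X$. The open interval $W =
(0.w0^\omega,\, 0.w(r-1)^\omega)$ has length $r^{-|w|}$, and $0.v \in W$
implies that $v$ begins with $w$. Choose $k$ such that $p^k > t\,r^{|w|}$,
and consider the numbers
\[ x_i = x + it/p^k \in x + G \qquad (0 \le i < p^k). \]
Let $n \in \nats$. Since $p$ does not divide $r$, the multiples of $r^n
t/p^k$ form, modulo $1$, a cyclic group of order $p^k/\gcd(p^k,t) >
r^{|w|}$. The numbers $r^n x_i$ run through a translate of this group, so
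one of them has its fractional part in $W$. There are finitely many
indices $i$, hence one of them has this property for infinitely many $n$.

For this index, choose $a \in \ints$ and $l \in \nats$ such that $x' =
x_i + ta/r^l$ lies in $I_0$. Then $x' \in x + G$, and $r^n x' \equiv r^n
x_i \pmod 1$ for all $n \geq l$. Thus the fractional part of $r^n x'$
belongs to $W$ for infinitely many $n$. For each such $n$, in an encoding
$\pi v$ of $x'$, the word $w$ occurs just after the first $n$ digits that
follow $\star$. Therefore $x' \in X$.

This completes the proof of Proposition~\ref{prop-cell}, and with it
those of Theorems~\ref{thm-main}, \ref{thm-weak} and~\ref{thm-muller}.

\section{Conclusions}

We have derived both theorems of~\cite{BBB10} from one periodicity
criterion, applied first at infinity and then at the fixed point of a
self-similar cell. Up to Lemma~\ref{lem-sum}, the argument uses only the
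multiplicative independence of the bases and the finiteness properties of
Lemma~\ref{lem-finite}. The acceptance condition matters only for showing
that a set invariant under the group $G$ is trivial on $J$.

This last step does require (W) or (P), as an example from~\cite{BBB10}
shows. If $r$ and $s$ have the same prime factors, then the set $\{a/r^k
\mid a \in \ints,\ k \in \nats\}$ is recognizable in each base $b \in
\{r,s\}$, since its encodings are those that end in $0^\omega$ or
$(b-1)^\omega$. Its characteristic function is constant on no cell. By
the argument of Section~\ref{sec-weak}, this set is not weakly
recognizable, and by Theorem~\ref{thm-bjw} it is not definable in $\RZ$.

\end{document}
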